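\documentclass{amsart}
\usepackage{esint,amssymb,mathtools}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Rp{\mathbb{R}^{n+1}_+}
\newcommand\fa{\mathfrak{a}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\Nt{\widetilde N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The higher order Neumann problem]{A short proof of the $\dot W^{-1,p}$ estimate for the higher order Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barton's theorem on the Neumann problem with data in $\dot W^{-1,p}$, for elliptic equations of order $2m$ in the half space with self-adjoint $t$-independent coefficients. The whole range of exponents, above and below~$2$, comes from one local estimate for solutions with vanishing Neumann data. We obtain it by cutting off the solution and correcting the error with a Newton potential that has an extra derivative in~$t$. Layer potentials are needed only for $p=2$.
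\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the operator
\[
Lu=(-1)^m\sum_{|\alpha|=|\beta|=m}\partial^\alpha(A_{\alpha\beta}\,\partial^\beta u)
\]
in $\Rp=\{(x,t):x\in\R^n,\ t>0\}$, where $m,n\ge1$. Throughout, the $A_{\alpha\beta}$ are bounded measurable complex functions of $x$ alone, $A_{\alpha\beta}=\overline{A_{\beta\alpha}}$, and there is a $\lambda>0$ such that
\begin{equation}\label{eqn:elliptic}
\int_{\R^n}A(x)\nabla^m\varphi(x,t)\cdot\overline{\nabla^m\varphi(x,t)}\,dx
\ge\lambda\int_{\R^n}|\nabla^m\varphi(x,t)|^2\,dx
\end{equation}
for every $t$ and every \emph{test function} $\varphi\in C_0^\infty(\R^{n+1})$.

An array $g=(g_\gamma)_{|\gamma|=m-1}$ represents the Neumann data of a solution~$u$, written $\M u\owns g$, if for all test functions
\begin{equation}\label{eqn:neumann}
\int_{\Rp}A\nabla^m u\cdot\overline{\nabla^m\varphi}
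=\int_{\R^n}g\cdot\overline{\nabla^{m-1}\varphi(\,\cdot\,,0)}.
\end{equation}
If $\nabla^mu$ is not integrable up to the boundary, this is interpreted as in \cite{BHM18}. We need only know that the two meanings agree when $\nabla^mu\in L^2(\Rp)$ \cite[Lemma~2.4]{BHM19b}. Solutions are measured by
\begin{align*}
\cA F(x)&=\biggl(\int_0^\infty\!\!\int_{|x-y|<t}|F(y,t)|^2\,\frac{dy\,dt}{t^{n+1}}\biggr)^{1/2},\\
\Nt F(x)&=\sup_{t>0,\ |x-y|<t}\biggl(\fint_{B((y,t),t/2)}|F|^2\biggr)^{1/2}.
\end{align*}

Let $\dot W^{-1,p}$ be the dual of the homogeneous Sobolev space $\dot W^{1,p'}(\R^n)$. Barton, Hofmann and Mayboroda \cite{BHM18,BHM21} showed that every $g\in\dot W^{-1,2}$ admits a function $v$ with
\begin{equation}\label{eqn:L2}
\left\{\begin{gathered}
Lv=0\text{ in }\Rp,\qquad \M v\owns g,\\
\|\cA(t\nabla^mv)\|_2+\|\Nt(\nabla^{m-1}v)\|_2\le C\|g\|_{\dot W^{-1,2}}.
\end{gathered}\right.
\end{equation}
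Any solution with the same data and with area integral in $L^2$ differs from $v$ by a polynomial of degree less than~$m$ \cite[Theorem~1.11]{BHM18}. Our purpose is to give a simpler proof of the following theorem of Barton \cite[Theorem~1.10]{Bar19}.

\begin{thm}\label{thm:main}
There is an $\varepsilon>0$, depending only on $n$, $m$, $\lambda$ and $\|A\|_\infty$, with the following property. Let
\[
2-\varepsilon<p<\frac{2n}{n-2}+\varepsilon\quad\text{if }n\ge3,
\qquad 2-\varepsilon<p<\infty\quad\text{if }n=1,2.
\]
If $g\in\dot W^{-1,p}\cap\dot W^{-1,2}$, then the solution $v$ of \eqref{eqn:L2} satisfies
\[
\|\cA(t\nabla^mv)\|_p+\|\Nt(\nabla^{m-1}v)\|_p\le C_p\|g\|_{\dot W^{-1,p}},
\]
where $C_p$ depends only on $p$, $n$, $m$, $\lambda$ and $\|A\|_\infty$.
\end{thm}

Apart from textbook analysis, we use only the results just quoted and the $L^2$ bounds on layer potentials from which they were derived (Theorem~\ref{thm:potentials} below). All of these are also inputs to \cite{Bar19}. No result of that paper is used.

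\subsection{The Neumann subregularity problem and layer potentials}

Neumann problems with data in $\dot W^{-1,p}$ were studied by Verchota \cite{Ver05} for the Laplacian and bilaplacian, and by Auscher and Mourgoglou \cite{AM14} for second order systems with $t$-independent coefficients.

Barton's proof of Theorem~\ref{thm:main} first improves the interior Meyers exponents and extends the nontangential bounds on layer potentials to $L^p$. The two $L^2$ Neumann problems are then shown to have the same solution, by the method of continuity. A solution with locally vanishing data is continued across the boundary by a double layer potential, and its trace is controlled by a localized Rellich identity. One good-$\lambda$ argument then bounds $\Nt$, and a second bounds~$\cA$. That argument addresses $p\ge2$. The area integral bound on the double layer potential for $p<2$ was obtained in the sequel \cite{Bar25}, by duality with tent space estimates on the Newton potential.

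The $L^p$ bounds on layer potentials are separate theorems of \cite{Bar19,Bar25}. We neither use nor reprove them.

\subsection{Localization and extrapolation techniques}

Our proof has three ingredients.

First, we work with solutions of finite energy, as in \cite{AM14}. For nonsymmetric coefficients these may differ from the $L^2$ solutions \cite{Axe10}. Here, comparing the energy of a solution with that of a vertical translate gives the Rellich inequality of \cite{BHM18} with no a priori regularity. This replaces the method of continuity. The device of comparing energies of translates is Savar\'e's \cite{Sav98}.

Second, we localize the $L^2$ estimate directly (Lemma~\ref{lem:local}). The commutator of $L$ with a cutoff has order $2m-1$, so its Newton potential has a spare derivative in~$t$. That derivative controls both the maximal function and the Neumann data of the potential. This replaces the localized Rellich identity, the continuation across the boundary, the Meyers exponents and the $L^p$ theory of layer potentials. For second order equations, localization of the Neumann problem goes back to Kenig and Pipher \cite{KP93}; see \cite{MT24,FL26,DLP26} for recent versions and their relation to inhomogeneous problems.

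Third, one sum over scales dominates both $\cA$ and $\Nt$, so they can be treated together. For $p>2$ we then follow Shen \cite{She06}, as Barton does. The gain of a Sobolev exponent from a bound on $\nabla^mu$ is taken from his work, and so is the good-$\lambda$ argument, which descends from \cite{CP98}. For $p<2$ we use a Calder\'on--Zygmund decomposition with cancellation adapted to the operator, in the manner of \cite{DM99,BK03}. The cancellation comes from a second use of the cutoff and correction.

\subsection{Outline}

Section~\ref{sec:dfn} fixes notation, and Section~\ref{sec:regular} collects elementary estimates. Section~\ref{sec:energy} treats energy solutions, and Section~\ref{sec:local} contains the local estimate. Theorem~\ref{thm:main} is proved in Section~\ref{sec:Lp}.

\section{Definitions}\label{sec:dfn}

Constants implicit in $\lesssim$ depend only on $n$, $m$, $\lambda$, $\|A\|_\infty$ and the exponents involved. Our hypotheses are invariant under dilations and horizontal translations. Cubes lie in $\R^n$ and have sides parallel to the axes. For a cube $Q$ of side $\ell(Q)$, we write $cQ$ for its concentric dilate and set
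\[
T(Q)=Q\times(0,\ell(Q)),\qquad \widehat T(Q)=Q\times(-\ell(Q),\ell(Q)).
\]
The uncentered maximal operator over cubes is $\cM$, the gradient in $x$ is $\nabla_\parallel$, and Fourier transforms are taken in~$x$. We write $\langle F,G\rangle_\pm=\int_{\R^{n+1}_\pm}F\cdot\overline G$, and similarly for other domains.

\subsection{Maximal functions}

For $u\in W^{m,2}_{loc}(\Rp)$, let $c(u)$ be the limit as $t\to\infty$ of the mean of $\nabla^{m-1}u$ over $B((0,t),t/2)$, and put
\[
\cN u=\cA(t\nabla^mu)+\Nt(\nabla^{m-1}u-c(u)).
\]
If the limit does not exist, put $\cN u=\infty$. Then $\cN$ is sublinear and depends only on $\nabla^mu$. If $\Nt(\nabla^{m-1}u)\in L^2$, then $c(u)=0$. Thus Theorem~\ref{thm:main} is a bound on $\|\cN v\|_p$.

We will use the familiar inequality
\begin{equation}\label{eqn:box}
\fint_{T(Q)}|F|^s\lesssim\fint_Q(\Nt F)^s,\qquad 1\le s\le2.
\end{equation}
To see it, split $T(Q)$ into the boxes $R\times(\ell(R)/2,\ell(R))$, with $R$ a dyadic subcube of~$Q$. Each box is covered by boundedly many of the balls defining $\Nt$, and each such ball is admissible for a fixed proportion of the points of~$R$.

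\subsection{Function spaces and Dirichlet boundary values}\label{sec:spaces}

Let $H=\dot W^{m,2}(\R^{n+1})$, a Hilbert space modulo polynomials of degree less than~$m$. The restrictions of its elements form $H_+=\dot W^{m,2}(\Rp)$. The trace $\Tr u=\nabla^{m-1}u(\,\cdot\,,0)$ is bounded from $H_+$ to $\dot H^{1/2}(\R^n)$.

Every $\varphi\in H$ is a limit in $H$ of test functions. If $\Tr\varphi$ or $\nabla_\parallel\Tr\varphi$ is in $L^2$, it can be approximated in $L^2$ at the same time. Indeed, removing the horizontal frequencies near $0$ and $\infty$ leaves a function that lies in $W^{m,2}$ with all its horizontal derivatives, and this function may be mollified and truncated.

We need one extension operator. For $0\le k<m$, let $\psi_k(t)$, $t\ge0$, be the linear combination of $e^{-t},\dots,e^{-mt}$ with $\psi_k^{(j)}(0)=\delta_{jk}$ for $0\le j<m$, and let $\psi_k(-t)=(-1)^k\psi_k(t)$. For a test function $\varphi$, define $\varphi^\sharp\in H$ by
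\[
\widehat{\varphi^\sharp}(\xi,t)=\sum_{k<m}|\xi|^{-k}\psi_k(t|\xi|)\,\widehat{\partial_t^k\varphi}(\xi,0).
\]
It agrees with $\varphi$ to order $m-1$ at $t=0$. In each half space $\widehat{\nabla^m\varphi^\sharp}=\sum_{j=1}^me^{-j|t\xi|}\,\widehat{g_j}$, where $|\widehat{g_j}|\lesssim|\xi|\,|\widehat{\Tr\varphi}|$. Therefore
\begin{equation}\label{eqn:ext:1}
\int_\R|\widehat{\nabla^m\varphi^\sharp}(\xi,t)|\,dt\lesssim|\widehat{\Tr\varphi}(\xi)|,
\end{equation}
and, by the maximal theorem for Poisson integrals,
\begin{equation}\label{eqn:ext:2}
\|\varphi^*\|_2\lesssim\|\nabla_\parallel\Tr\varphi\|_2,
\qquad\text{where }\varphi^*(x)=\sup_{t>0}|\nabla^m\varphi^\sharp(x,t)|.
\end{equation}

\subsection{Energy solutions and Neumann boundary values}

Let $\fa_\pm(u,\varphi)=\langle A\nabla^mu,\nabla^m\varphi\rangle_\pm$ and $\fa=\fa_++\fa_-$. By \eqref{eqn:elliptic}, the Hermitian forms $\fa$ and $\fa_+$ are coercive on $H$ and $H_+$. The \emph{Newton potential} of a bounded antilinear functional $\Lambda$ on $H$ is the $z\in H$ with $\fa(z,\,\cdot\,)=\Lambda$.

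An \emph{energy solution} is a $u\in H_+$ with $\fa_+(u,\varphi)=0$ for all $\varphi\in C_0^\infty(\Rp)$. In that case $\fa_+(u,\varphi)$ depends only on $\Tr\varphi$ for $\varphi\in H$. In particular, $\fa_+(u,\varphi)=\fa_+(u,\varphi^\sharp)$ for test functions. We let $\|\M u\|_0$ and $\|\M u\|_{-1}$ be the least constants, possibly infinite, with
\[
|\fa_+(u,\varphi)|\le\|\M u\|_0\,\|\Tr\varphi\|_2,\qquad
|\fa_+(u,\varphi)|\le\|\M u\|_{-1}\,\|\nabla_\parallel\Tr\varphi\|_2
\]
for all test functions. By Section~\ref{sec:spaces}, these inequalities extend to $\varphi\in H_+$. By the Lax--Milgram lemma, each $g\in\dot H^{-1/2}(\R^n)$ is the datum \eqref{eqn:neumann} of an energy solution. This applies to every $g\in C_0^\infty(\R^n)$ of mean zero.

We call $u\in H_+$ \emph{free in $T(Q)$} if $\fa_+(u,\varphi)=0$ for all $\varphi\in C_0^\infty(\widehat T(Q))$. This says that $Lu=0$ in $T(Q)$, with zero Neumann data on~$Q$.

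For a smooth real cutoff $\eta$, let $K\varphi=\nabla^m(\eta\varphi)-\eta\nabla^m\varphi$. The operator $K$ has order $m-1$, and its coefficients vanish where $\eta$ is locally constant. Expanding both forms shows that
\begin{equation}\label{eqn:commutator}
\fa_+(\eta u,\varphi)=\langle AKu,\nabla^m\varphi\rangle_+-\langle A\nabla^mu,K\varphi\rangle_+
\quad\text{if }\fa_+(u,\eta\varphi)=0.
\end{equation}

\subsection{The single and double layer potentials}

For $g\in\dot H^{-1/2}(\R^n)$, let $\cS g$ be the Newton potential of $\varphi\mapsto\langle g,\Tr\varphi\rangle_{\R^n}$. For $f=\Tr F$ with $F\in H_+$, let $\cD f=z-F$ in $\Rp$, where $z$ is the Newton potential of $\fa_+(F,\,\cdot\,)$. Taking $F=u$ gives Green's formula for an energy solution with datum~$g$:
\begin{equation}\label{eqn:green}
u=\cS g-\cD(\Tr u)\quad\text{in }H_+.
\end{equation}

\begin{thm}[\cite{BHM19a,BHM21}]\label{thm:potentials}
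For such $f$ and $g$,
\begin{align*}
\|\Nt(\nabla^m\cS g)\|_2&\lesssim\|g\|_2,&
\|\Nt(\nabla^m\cD f)\|_2&\lesssim\|\nabla_\parallel f\|_2,\\
\|\cN\cS g\|_2&\lesssim\|g\|_{\dot W^{-1,2}},&
\|\cN\cD f\|_2&\lesssim\|f\|_2.
\end{align*}
\end{thm}

In those papers the third bound is phrased in terms of the operator $\cS_\nabla$, which includes $h\mapsto-\cS\Div h$. The bounds pass from smooth inputs to all $f$ and $g$ as above by the approximation in Section~\ref{sec:spaces}.

\section{Regularity of solutions to elliptic equations}\label{sec:regular}

For $u\in H_+$, put
\[
E_u(Q)=\biggl(\fint_{T(Q)}|\nabla^mu|^2\biggr)^{1/2},\qquad
\cE_Qu(x)=\sup_{R\owns x,\ \ell(R)\le\ell(Q)}E_u(R).
\]
We begin with the Caccioppoli inequality (see \cite{Bar16}) and two standard consequences.

\begin{lem}\label{lem:cacc}
Let $s_0=2(n+1)/(n+3)\in[1,2)$. If $u$ is free in $T(2Q)$, then
\begin{equation}\label{eqn:cacc}
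E_u(Q)\lesssim\frac1{\ell(Q)}\biggl(\fint_{T(2Q)}|\nabla^{m-1}u|^2\biggr)^{1/2},\quad
E_u(Q)\lesssim\biggl(\fint_{T(2Q)}|\nabla^mu|^{s_0}\biggr)^{1/s_0}.
\end{equation}
If $Lz=0$ in $B(X,2r)$, then for every $k\ge1$,
\begin{equation}\label{eqn:interior}
\|\nabla^m\partial_t^kz\|_{L^2(B(X,r))}\le C_kr^{-k}\|\nabla^mz\|_{L^2(B(X,2r))}.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell(Q)=1$. Subtract a polynomial of degree at most $m-2$ so that $\|u\|_{W^{m-1,2}(T(2Q))}\lesssim\kappa:=\|\nabla^{m-1}u\|_{L^2(T(2Q))}$. Put $e(r)=\int_{T(rQ)}|\nabla^mu|^2$. For $1\le r<r'\le2$, use \eqref{eqn:commutator} with $\varphi=\eta u$, where $\eta\in C_0^\infty(\widehat T(r'Q))$ equals $1$ on $T(rQ)$. Coercivity and Young's inequality give
\[
e(r)\le\tfrac12e(r')+C(r'-r)^{-2m}\kappa^2,
\]
and the usual iteration \cite[Chapter~V, Lemma~3.1]{Gia83} gives $e(1)\lesssim\kappa^2$. Since any constant array may be subtracted from $\nabla^{m-1}u$, the second bound follows from the Sobolev--Poincar\'e inequality. The first bound holds in interior balls by the same proof. Applying it repeatedly to difference quotients in $t$, which are again solutions, gives \eqref{eqn:interior}.
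\end{proof}

The next lemma lets us treat $\cA$ and $\Nt$ together. For $k\in\mathbb Z$, let
\begin{gather*}
W_k(x)=\{(y,t):|y-x|<2^{k+1},\ 2^{k-2}<t<2^{k+1}\},\\
d_ku(x)=2^k\biggl(\fint_{W_k(x)}|\nabla^mu|^2\biggr)^{1/2}.
\end{gather*}

\begin{lem}\label{lem:pointwise}
For every $u\in W^{m,2}_{loc}(\Rp)$ and $x\in\R^n$,
\begin{align}
\label{eqn:sum}\cN u(x)&\lesssim\sum_{k\in\mathbb Z}d_ku(x),\\
\label{eqn:sum:local}\cN u(x)&\lesssim\sum_{k\le0}d_ku(x)+\biggl(\int_{|x'-x|<1}\cN u(x')^2\,dx'\biggr)^{1/2}.
\end{align}
\end{lem}

\begin{proof}
Write $d_k=d_ku(x)$, and let $c_k$ be the mean of $\nabla^{m-1}u$ over $W_k(x)$. By the Poincar\'e inequality,
\[
\biggl(\fint_{W_k(x)}|\nabla^{m-1}u-c_k|^2\biggr)^{1/2}\lesssim d_k,\qquad |c_k-c_{k+1}|\lesssim d_k+d_{k+1}.
\]
If $2^{k-1}<t\le2^k$ and $|x-y|<t$, then $B((y,t),t/2)\subset W_k(x)$. So these heights contribute at most $Cd_k+C|c_k-c(u)|$ to the supremum in $\cN u(x)$, and at most $Cd_k^2$ to the square of the area integral. If $\sum d_k<\infty$, then $c_k$ converges as $k\to\infty$, and its limit is $c(u)$. Telescoping gives \eqref{eqn:sum}.

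For \eqref{eqn:sum:local}, let $t\ge1$ and $|x-y|<t$. The set of $x'$ with $|x'-x|<1$ and $|x'-y|<t$ contains a ball of radius $1/2$. Averaging in $x'$ bounds the contribution of all heights $t\ge1$ by the last term in \eqref{eqn:sum:local}. The heights $t\le1$ contribute at most $C\sum_{k\le0}d_k+C|c_0-c(u)|$. Finally, $|c_0-c(u)|$ is controlled by $d_0$ and the contribution of the ball $B((x,1),1/2)$, which has just been estimated.
\end{proof}

\section{Estimates in $L^2$ for energy solutions}\label{sec:energy}

\begin{prp}\label{prp:energy}
Every energy solution $u$ satisfies
\[
\|\Nt(\nabla^mu)\|_2\lesssim\|\M u\|_0,\qquad \|\cN u\|_2\lesssim\|\M u\|_{-1}.
\]
\end{prp}

\begin{proof}
We first bound the trace. For $s>0$, let $u_s(x,t)=u(x,t+s)$, $\varphi=u-u_s$, and $I_s=\int_0^s\int_{\R^n}|\nabla^mu|^2$. Then $\|\Tr\varphi\|_2\le(sI_s)^{1/2}$. Ellipticity, $t$-independence and self-adjointness give
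\begin{align*}
\lambda I_s&\le\fa_+(u,u)-\fa_+(u_s,u_s)\\
&=2\re\fa_+(u,\varphi)-\fa_+(\varphi,\varphi)\le2\|\M u\|_0\,(sI_s)^{1/2}.
\end{align*}
Thus $I_s/s\lesssim\|\M u\|_0^2$. As $s\to0$, the averages $\fint_0^s\nabla_\parallel\nabla^{m-1}u\,dt$ tend to $\nabla_\parallel\Tr u$ as distributions, and so
\begin{equation}\label{eqn:rellich}
\|\nabla_\parallel\Tr u\|_2\lesssim\|\M u\|_0.
\end{equation}
Next let $g'\in C_0^\infty(\R^n)$ have mean zero, and let $w$ be the energy solution with datum~$g'$. By \eqref{eqn:rellich} for $w$,
\[
|\langle g',\Tr u\rangle_{\R^n}|=|\fa_+(u,w)|\le\|\M u\|_{-1}\|\nabla_\parallel\Tr w\|_2\lesssim\|\M u\|_{-1}\|g'\|_2.
\]
Hence $\|\Tr u\|_2\lesssim\|\M u\|_{-1}$, after a polynomial of degree less than $m$ is subtracted from~$u$.

Now we choose a datum for $u$. The functional $\fa_+(u,\varphi)=\fa_+(u,\varphi^\sharp)$ is bounded in terms of $\|\Tr\varphi\|_{\dot H^{1/2}}$, so it is represented by some $g\in\dot H^{-1/2}$. At $\xi\ne0$, the Fourier transform of a trace lies in the space
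\[
V(\xi)=\bigl\{\bigl((i\xi)^{(\gamma_1,\dots,\gamma_n)}\zeta_{\gamma_{n+1}}\bigr)_{|\gamma|=m-1}:\zeta_0,\dots,\zeta_{m-1}\in\mathbb C\bigr\}.
\]
By orthogonal projection we may therefore assume $\widehat g(\xi)\in V(\xi)$. The restrictions of $\widehat g$ and $|\xi|^{-2}\widehat g$ to annuli are then Fourier transforms of traces of functions in~$H$. Testing against them gives $\|g\|_2\le\|\M u\|_0$ and $\|g\|_{\dot W^{-1,2}}\le\|\M u\|_{-1}$. The proposition now follows from \eqref{eqn:green} and Theorem~\ref{thm:potentials}.
\end{proof}

For an array $h=(h_\gamma)$ of vector fields in $L^2(\R^n)$, let $v_h$ be the solution of \eqref{eqn:L2} with datum $\Div h=(\Div h_\gamma)$. The map $h\mapsto\cN v_h$ is sublinear and bounded on~$L^2$. If $h\in C_0^\infty$, then by Proposition~\ref{prp:energy} the energy solution with datum $\Div h$ has area integral in $L^2$. By uniqueness, \emph{$v_h$ is an energy solution whenever $h\in C_0^\infty$}.

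\section{Local estimates for the Neumann problem}\label{sec:local}

\begin{lem}\label{lem:local}
If $u$ is free in $T(5Q)$, then $\bigl(\fint_Q(\cE_Qu)^2\bigr)^{1/2}\lesssim E_u(5Q)$.
\end{lem}

\begin{proof}
Let $\ell(Q)=1$ and $\kappa=E_u(5Q)$. Subtracting a polynomial and extending from $T(5Q)$, we may assume that $\|u\|_{W^{m,2}(\R^{n+1})}\lesssim\kappa$. Take $\eta\in C_0^\infty(\widehat T(5Q))$ with $\eta=1$ on $T(4Q)$, and define
\[
\Lambda(\varphi)=\fa_+(\eta u,\varphi)+\langle AKu,\nabla^m\varphi\rangle_-.
\]
Its Newton potential $z$ satisfies $\|\nabla^mz\|_2\lesssim\kappa$. By \eqref{eqn:commutator},
\[
\Lambda(\varphi)=\langle AKu,\nabla^m\varphi\rangle_{\R^{n+1}}-\langle A\nabla^mu,K\varphi\rangle_+.
\]
The first integral is over the whole space, so we may integrate by parts in $t$ with no boundary term. For smooth $\varphi$ this gives
\[
\Lambda(\partial_t\varphi)=-\langle A\partial_tKu,\nabla^m\varphi\rangle_{\R^{n+1}}-\langle A\nabla^mu,K\partial_t\varphi\rangle_+.
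\]
Since $K$ has order $m-1$, the right side is bounded by $C\kappa\|\varphi\|_{W^{m,2}(\widehat T(5Q))}$. The left side depends only on $\nabla^m\varphi$, so the Poincar\'e inequality yields $|\Lambda(\partial_t\varphi)|\lesssim\kappa\|\nabla^m\varphi\|_2$. Difference quotients of $\varphi$ in $t$ are averages of translates of $\partial_t\varphi$, so they obey the same bound. As $\fa$ is coercive and invariant under vertical translations, the difference quotients of $z$ are bounded in~$H$. Thus
\begin{equation}\label{eqn:extra}
\|\nabla^mz\|_2+\|\partial_t\nabla^mz\|_2\lesssim\kappa.
\end{equation}

Let $w=\eta u-z$ and $G=A(\nabla^mz-Ku)$. Then $\|G\|_2+\|\partial_tG\|_2\lesssim\kappa$, and the definition of $z$ says that
\[
\fa_+(w,\varphi)=\langle G,\nabla^m\varphi\rangle_-\qquad\text{for all }\varphi\in H.
\]
In particular, $w$ is an energy solution. Recall that $\sup_\R|F|^2\le\int_\R(|F|^2+|F'|^2)$ for functions of one variable. With Plancherel's theorem and \eqref{eqn:ext:1}, this gives, for every test function,
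\[
|\fa_+(w,\varphi)|=|\langle G,\nabla^m\varphi^\sharp\rangle_-|
\lesssim\int_{\R^n}\sup_t|\widehat G(\xi,t)|\,|\widehat{\Tr\varphi}(\xi)|\,d\xi
\lesssim\kappa\|\Tr\varphi\|_2.
\]
So $\|\M w\|_0\lesssim\kappa$. By Proposition~\ref{prp:energy} and \eqref{eqn:extra}, the function
\[
\Phi=\Nt(\nabla^mw)+\sup_t|\nabla^mz(\,\cdot\,,t)|
\]
satisfies $\|\Phi\|_2\lesssim\kappa$.

Finally, let $x\in Q\cap R$ with $\ell(R)\le1$. Then $u=w+z$ on $T(2R)\subset T(4Q)$, so \eqref{eqn:cacc} and \eqref{eqn:box} give $E_u(R)^{s_0}\lesssim\fint_{2R}\Phi^{s_0}$. Hence $\cE_Qu\lesssim\cM(\Phi^{s_0})^{1/s_0}$ on $Q$. Since $s_0<2$, the maximal theorem completes the proof.
\end{proof}

The exponent in this estimate improves by itself.

\begin{lem}\label{lem:sigma}
There is a $\sigma\in(2,3)$, depending only on $n$, $m$, $\lambda$ and $\|A\|_\infty$, such that if $u$ is free in $T(5Q)$, then $\bigl(\fint_Q(\cE_Qu)^\sigma\bigr)^{1/\sigma}\lesssim E_u(5Q)$.
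\end{lem}

\begin{proof}
Let $f(x)^2=\sup_{R\owns x}\fint_{T(R)}\mathbf 1_{T(5Q)}|\nabla^mu|^2$, so that $\cE_Qu\le f$ on~$Q$. Let $Q'\subset Q$ be a cube and $x,y\in Q'$. If $R\owns x$ and $\ell(R)>\ell(Q')$, then $y\in3R$. Hence $f(x)\le\cE_{Q'}u(x)+Cf(y)$. Also $E_u(5Q')\le f(y)$. Lemma~\ref{lem:local}, applied to $Q'$, now gives
\[
\biggl(\fint_{Q'}f^2\biggr)^{1/2}\lesssim\inf_{Q'}f\le\fint_{Q'}f.
\]
Moreover $f\le\cE_Qu+CE_u(5Q)$ on $Q$, so $(\fint_Qf^2)^{1/2}\lesssim E_u(5Q)$. By Gehring's lemma \cite{Geh73}, the displayed inequality on all subcubes of $Q$ implies $(\fint_Qf^\sigma)^{1/\sigma}\lesssim(\fint_Qf^2)^{1/2}$ for some $\sigma>2$, which we may take below~$3$.
\end{proof}

\section{Nontangential and area integral estimates}\label{sec:Lp}

Fix $\sigma$ as in Lemma~\ref{lem:sigma}, and let $q=\sigma/(\sigma-1)<2$.

\subsection{Exponents greater than 2}

\begin{lem}\label{lem:reverse}
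Let $\sigma\le r<\infty$ and $1/r>1/\sigma-1/n$. If $u$ is free in $T(10Q)$, then
\[
\biggl(\fint_Q(\cN u)^r\biggr)^{1/r}\lesssim\biggl(\fint_{10Q}(\cN u)^2\biggr)^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $\ell(Q)=4$ and $c(u)=0$. Let $x\in Q$ and $k\le0$, and let $R$ be the cube with center $x$ and side $2^{k+2}$. Then $W_k(x)\subset T(R)$, so $d_ku(x)\lesssim2^k\inf_R\cE_Qu$. Since $|R\cap Q|\ge2^{-n}|R|$, Lemma~\ref{lem:sigma} gives
\[
\|d_ku\|_{L^\sigma(Q)}\lesssim2^kE_u(5Q),\qquad
\|d_ku\|_{L^\infty(Q)}\lesssim2^{k(1-n/\sigma)}E_u(5Q).
\]
Thus $\|d_ku\|_{L^r(Q)}\lesssim2^{k(1-n/\sigma+n/r)}E_u(5Q)$, which is summable over $k\le0$. By \eqref{eqn:cacc} and \eqref{eqn:box}, $E_u(5Q)\lesssim\|\cN u\|_{L^2(10Q)}$. Now apply \eqref{eqn:sum:local}.
\end{proof}

The next proof is Shen's real variable argument, which we include in full.

\begin{prp}\label{prp:above}
If $2<p<\infty$ and $1/p>1/\sigma-1/n$, then $\|\cN v_h\|_p\lesssim\|h\|_p$ for all $h\in C_0^\infty$.
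\end{prp}

\begin{proof}
Choose $r>p$ as in Lemma~\ref{lem:reverse}. Let $N$ be a large constant and $\delta=N^{-r/2}$. Put $f=\cN v_h$ and $\Omega_\mu=\{\cM(f^2)>\mu\}$. This set is open and $|\Omega_\mu|\lesssim\|f\|_2^2/\mu$, so it is the union of its maximal dyadic cubes. Let $Q$ be one of them. Since $5Q\not\subset\Omega_\mu$, we have $\fint_Rf^2\lesssim\mu$ whenever $R$ meets $Q$ and $\ell(R)\ge\ell(Q)$. For large $N$, therefore,
\[
\Omega_{N\mu}\cap Q\subset\{\cM(\mathbf 1_{3Q}f^2)>N\mu\}.
\]

Suppose that $\cM(|h|^2)\le\delta\mu$ at some point of $Q$. Let $\eta\in C_0^\infty(31Q)$ with $0\le\eta\le1$ and $\eta=1$ on $30Q$. Put $f_1=\cN v_{\eta h}$ and $f_2=\cN v_{(1-\eta)h}$. The $L^2$ bound gives $\|f_1\|_2^2\lesssim\delta\mu|Q|$. Since $v_{(1-\eta)h}$ is free in $T(30Q)$ and $f_2\le f+f_1$, Lemma~\ref{lem:reverse} gives $\fint_{3Q}f_2^r\lesssim\mu^{r/2}$. As $f\le f_1+f_2$, the maximal theorem yields
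\[
|\Omega_{N\mu}\cap Q|\lesssim\frac1{N\mu}\int f_1^2+\frac1{(N\mu)^{r/2}}\int_{3Q}f_2^r\lesssim\delta|Q|.
\]
Summing over all the maximal cubes, we obtain
\[
|\Omega_{N\mu}|\le CN^{-r/2}|\Omega_\mu|+|\{\cM(|h|^2)>\delta\mu\}|.
\]
Multiply by $\mu^{p/2-1}$ and integrate over $(0,\mu_0)$. The integrals are finite because $p>2$, and so
\[
(N^{-p/2}-CN^{-r/2})\int_0^{\mu_0}\mu^{p/2-1}|\Omega_\mu|\,d\mu\lesssim\delta^{-p/2}\|h\|_p^p.
\]
Fix $N$ so that the first factor is positive, and let $\mu_0\to\infty$.
\end{proof}

\subsection{Exponents less than 2}

We split a solution with localized $L^q$ data into two parts. One is integrable away from the support of the data, and the other has data controlled in $\dot W^{-1,2}$. Recall $\varphi^*$ from \eqref{eqn:ext:2}.

\begin{lem}\label{lem:split}
Let $b\in C_0^\infty(Q)$ and $\kappa=(\fint_Q|b|^q)^{1/q}$. There is an energy solution $u'$ such that, for all test functions $\varphi$,
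\[
\int_{\R^n\setminus100Q}\cN(v_b-u')\lesssim\kappa|Q|,\qquad
|\fa_+(u',\varphi)|\lesssim\kappa\int_Q\cM\bigl((\varphi^*)^2\bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
By scaling, let $Q$ be the unit cube centered at $0$. Write $u=v_b$.

\emph{Step 1: the energy of $u$ away from $Q$.} For any $w\in H_+$,
\[
|\langle\Div b,\Tr w\rangle_{\R^n}|
\lesssim\liminf_{j\to\infty}\fint_0^{2^{-j}}\!\!\int_Q|b|\,|\nabla^mw|\,dx\,dt
\le\int_Q|b|\,\cE_Qw.
\]
For the last inequality, divide $Q$ into cubes of side $2^{-j}$ and use the continuity of~$b$. Now let $F\in L^2(\Rp)$ vanish in $T(5Q)$, and let $w\in H_+$ solve $\fa_+(w,\varphi)=\langle F,\nabla^m\varphi\rangle_+$ for all $\varphi\in H_+$. Then $w$ is free in $T(5Q)$, so by Lemma~\ref{lem:sigma},
\[
|\langle F,\nabla^mu\rangle_+|=|\fa_+(u,w)|=|\langle\Div b,\Tr w\rangle_{\R^n}|\lesssim\kappa E_w(5Q)\lesssim\kappa\|F\|_2.
\]
Thus $\|\nabla^mu\|_{L^2(\Rp\setminus T(5Q))}\lesssim\kappa$.

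\emph{Step 2: cutoff and correction.} The set $U=T(6Q)\setminus\overline{T(5Q)}$ is a connected Lipschitz domain. Subtract a polynomial so that $\|u\|_{W^{m,2}(U)}\lesssim\kappa$. Let $\eta$ vanish near $\overline{T(5Q)}$, with $1-\eta\in C_0^\infty(\widehat T(6Q))$, and put $\Lambda(\varphi)=\fa_+(\eta u,\varphi)$. As $\eta$ vanishes near the support of $b$, formula \eqref{eqn:commutator} applies to every $\varphi\in H$. It bounds $|\Lambda(\varphi)|$ by $C\kappa\|\varphi\|_{W^{m,2}(U)}$. Since $\Lambda(\varphi)$ depends only on $\nabla^m\varphi$, the Poincar\'e inequality gives
\begin{equation}\label{eqn:Lambda}
|\Lambda(\varphi)|\lesssim\kappa\|\nabla^m\varphi\|_{L^2(U)}.
\end{equation}
Let $z$ be the Newton potential of $\Lambda$. Then $\|\nabla^mz\|_2\lesssim\kappa$, $Lz=0$ outside $\overline U$, and $\eta u-z$ is an energy solution. Let $\tau z(x,t)=z(x,t+6)$, and define
\[
Z=(I-\tau)^{n+1}z,\qquad u'=\eta u-Z.
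\]
Each $\tau^jz$ with $j\ge1$ is an energy solution, and hence so is $u'$.

The function $Z$ is a constant times an average of vertical translates of $\partial_t^{n+1}z$ through distances at most $6(n+1)$. By \eqref{eqn:interior}, $\|\nabla^mZ\|_{L^2(|X|>r)}\lesssim\kappa r^{-n-1}$ for large~$r$. Summing over dyadic annuli gives
\begin{equation}\label{eqn:decay}
\int_{\Rp}|\nabla^mZ|^2\rho\lesssim\kappa^2,\qquad\text{where }\rho(X)=(1+|X|)^{n+2}.
\end{equation}

\emph{Step 3: the two estimates.} Outside $T(6Q)$ we have $u-u'=Z$, and if $x\notin100Q$ then no $W_k(x)$ meets $T(6Q)$. Also $\rho\approx\rho(x,2^k)$ on $W_k(x)$. By \eqref{eqn:sum}, the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{align*}
\int_{\R^n\setminus100Q}\cN(u-u')&\lesssim\sum_k\int_{\R^n}d_kZ\\
&\lesssim\biggl(\int_{\Rp}|\nabla^mZ|^2\rho\biggr)^{1/2}
\biggl(\sum_k\int_{\R^n}\frac{2^k\,dx}{\rho(x,2^k)}\biggr)^{1/2}\lesssim\kappa.
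\end{align*}
Next, $\fa_+(u',\varphi)=\fa_+(u',\varphi^\sharp)=\Lambda(\varphi^\sharp)-\fa_+(Z,\varphi^\sharp)$. By \eqref{eqn:Lambda} and \eqref{eqn:decay},
\[
|\fa_+(u',\varphi)|^2\lesssim\kappa^2\int_{\Rp}\frac{|\nabla^m\varphi^\sharp|^2}{\rho}
\lesssim\kappa^2\int_{\R^n}\frac{\varphi^*(x)^2\,dx}{(1+|x|)^{n+1}}
\lesssim\kappa^2\inf_Q\cM\bigl((\varphi^*)^2\bigr).\qedhere
\]
\end{proof}

\begin{prp}\label{prp:below}
If $q<p\le2$, then $\|\cN v_h\|_p\lesssim\|h\|_p$ for all $h\in C_0^\infty$.
\end{prp}

\begin{proof}
By Marcinkiewicz interpolation, it suffices to prove that
\[
|\{\cN v_h>3\mu\}|\lesssim\mu^{-q}\|h\|_q^q\qquad\text{for }h\in L^q\cap L^2,\ \mu>0.
\]
Let $Q_i$ be the maximal dyadic cubes with $\fint_{Q_i}|h|^q>\mu^q$, and let $\Omega$ be their union. Then $|\Omega|\le\mu^{-q}\|h\|_q^q$, $\fint_{Q_i}|h|^q\le2^n\mu^q$, and $|h|\le\mu$ almost everywhere outside~$\Omega$. Approximating $\mathbf 1_\Omega h$ in $L^2$, we may write $h=h_0+\sum_ib_i$, where the sum is finite and
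\[
b_i\in C_0^\infty(Q_i),\qquad\fint_{Q_i}|b_i|^q\lesssim\mu^q,\qquad\|h_0\|_2^2\le2\mu^{2-q}\|h\|_q^q.
\]
Let $u_i'$ be given by Lemma~\ref{lem:split} for $b_i$, and let $u'=\sum_iu_i'$. By Kolmogorov's inequality and \eqref{eqn:ext:2},
\[
|\fa_+(u',\varphi)|\lesssim\mu\int_\Omega\cM\bigl((\varphi^*)^2\bigr)^{1/2}
\lesssim\mu|\Omega|^{1/2}\|\nabla_\parallel\Tr\varphi\|_2.
\]
So $\|\cN u'\|_2^2\lesssim\mu^2|\Omega|$, by Proposition~\ref{prp:energy}. Now
\[
\cN v_h\le\cN v_{h_0}+\cN u'+\sum_i\cN(v_{b_i}-u_i').
\]
The first two terms have squared $L^2$ norm at most $C\mu^{2-q}\|h\|_q^q$. The last has integral at most $C\mu|\Omega|$ outside $\bigcup_i100Q_i$, a set of measure at most $100^n|\Omega|$. Chebyshev's inequality gives the weak type bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\varepsilon=2-q$ if $n\le2$, and
\[
\varepsilon=\min\Bigl(2-q,\ \frac{n\sigma}{n-\sigma}-\frac{2n}{n-2}\Bigr)\quad\text{if }n\ge3.
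\]
Every $p$ in the theorem then satisfies $p>q$ and $1/p>1/\sigma-1/n$. By Propositions \ref{prp:above} and~\ref{prp:below}, $\|\cN v_h\|_p\lesssim\|h\|_p$ for $h\in C_0^\infty$.

Let $g\in\dot W^{-1,p}\cap\dot W^{-1,2}$. By the Hahn--Banach theorem, $g=\Div h_1=\Div h_2$ with $\|h_1\|_p\lesssim\|g\|_{\dot W^{-1,p}}$ and $h_2\in L^2$. The operator $\nabla_\parallel\Delta^{-1}\Div$ on $\R^n$ is bounded on $L^p$ and $L^2$. It sends $h_1$ and $h_2$ to the same array $h$, because the difference of the images is harmonic and lies in $L^p+L^2$. Thus $g=\Div h$, with $h\in L^p\cap L^2$ and $\|h\|_p\lesssim\|g\|_{\dot W^{-1,p}}$.

Choose $h^j\in C_0^\infty$ converging to $h$ in both $L^p$ and $L^2$. Then $\cN v_{h^j}\to\cN v$ in $L^2$, by sublinearity and \eqref{eqn:L2}. Fatou's lemma along a subsequence gives $\|\cN v\|_p\lesssim\|g\|_{\dot W^{-1,p}}$. Since $c(v)=0$, this is the assertion of the theorem.\qed

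\end{document}
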